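\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\inte}{\mathop{\mathrm{int}}}
\newcommand{\cl}{\mathop{\mathrm{cl}}}
\newcommand{\conv}{\mathop{\mathrm{conv}}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\epsilon}
\newcommand{\Ga}{\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Covariogram and convexity of planar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covariogram of a set records the area of its intersection with each of its translates. Benassi, Bianchi and D'Ercole proved that a planar regular compact set with the covariogram of a convex body is convex, provided that its interior has at most two components or that its boundary is polygonal. We give short elementary proofs of both results. In the polygonal case one comparison of areas replaces the distributional derivatives and the case analysis of the original proof. Combined with standard facts on sets of finite perimeter, the same comparison applies to every measurable set.
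\end{abstract}
\maketitle

\section{Introduction}

Write $\la_k$ for $k$-dimensional measure. A measurable set $A\subset\Real^2$ of finite area has \emph{covariogram}
\[
g_A(x)=\la_2(A\cap(A+x)),\qquad x\in\Real^2 .
\]
Matheron \cite{Ma2} asked whether a \emph{convex body}, that is, a compact convex set with interior points, can be recovered from this function. In the plane the answer is due to Averkov and Bianchi.

\begin{theorem}[\cite{AB}]\label{AB}
Two planar convex bodies with the same covariogram differ by a translation or by a reflection in a point.
\end{theorem}

We refer to \cite{Bi} for a survey, and to \cite{LLSY} for a recent solution in $\Real^3$. Two non-convex polygons may share a covariogram without being congruent \cite{GGZ}. This leads to the following question.
\smallskip

\textbf{Problem.} \emph{Can a non-convex set have the covariogram of a convex body?}
\smallskip

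Benassi, Bianchi and D'Ercole \cite{BBD} excluded this for two classes of sets. Call a compact set \emph{regular} if it is the closure of its interior. The class $\mathcal A$ consists of the regular compact subsets of $\Real^2$ whose interior has no more than two components.

\begin{theorem}[{\cite[Theorem 1.2]{BBD}}]\label{thmA}
Every set in $\mathcal A$ that has the covariogram of a planar convex body is convex.
\end{theorem}

The class $\mathcal B$ consists of the regular compact subsets of $\Real^2$ bounded by finitely many disjoint simple closed polygonal curves. (Regularity is tacit in \cite{BBD}, where every edge has an outer normal. It is needed, because adding a distant closed polygonal curve to a convex polygon leaves the covariogram unchanged.)

\begin{theorem}[{\cite[Theorem 1.3]{BBD}}]\label{thmB}
Every set in $\mathcal B$ that has the covariogram of a planar convex body is convex.
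\end{theorem}

Our purpose is to give simpler proofs of these two theorems. They are contained in Sections~\ref{prelim} and~\ref{comparison}, and use neither Theorem~\ref{AB} nor any result of \cite{BBD}. The computer-assisted theorem on polyominoes in \cite{BBD} is a separate matter and is not considered here.

For Theorem~\ref{thmA} we keep the idea of \cite{BBD}, which is to compare the slope of $g_A$ at the origin with the width of its support. A count along arithmetic progressions takes the place of the density-point argument and of the criteria built on it.

For Theorem~\ref{thmB} the method is different. The proof in \cite{BBD} computes a second distributional derivative of $g_A$, isolates its singular part, and examines three possible positions of the edges of $A$ relative to $\conv A$. We look instead at the difference sets $\Ga_k-\Ga_l$ of the boundary curves of $A$. If $g_A=g_K$ with $K$ convex, these sets cover almost all of $K-K$, while their areas add up to at most the area of $K-K$. So they cannot overlap. But each $\Ga_k-\Ga_k$ is a neighbourhood of the origin, and hence there is only one curve. The bound on the areas is obtained by integrating a crossing number and using its parity. This device is classical: it underlies Santal\'o's proof of the isoperimetric inequality from Poincar\'e's formula \cite[Chapter~7]{Sa}.

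The argument makes little use of polygons. In Section~\ref{measurable}, on which the proofs above do not depend, we use it to remove all assumptions on $A$. The resulting statement appears to be new.

\begin{theorem}\label{thmC}
Every measurable subset of $\Real^2$ that has the covariogram of a planar convex body coincides with a convex body up to a null set.
\end{theorem}

Together with Theorem~\ref{AB}, this shows that the covariogram determines a planar convex body among all measurable sets, up to translations, reflections in a point and null sets.

\section{Notation and preliminaries}\label{prelim}

We denote the origin by $o$, the unit circle by $\mathbb S^1$, and $\det(x,y)$ by $x\wedge y$. For $E,F\subset\Real^2$ let $E-F=\{p-q:p\in E,\ q\in F\}$ and $DE=E-E$. Thus $x\in E-F$ exactly when $E$ meets $F+x$.

For $u\in\mathbb S^1$, let $u^\perp$ be the line through $o$ orthogonal to $u$, and let $E|u^\perp$ be the orthogonal projection of $E$ on it. If $E$ is compact, the narrowest strip parallel to $u$ that contains $E$ has width
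\[
b(E,u)=\max\{u\wedge x:x\in DE\}.
\]
If $E$ is also regular, the support of $g_E$ is $DE$. Indeed, $g_E$ vanishes outside $DE$ and is positive on its dense subset $D(\inte E)$. So, for regular compact sets, $g_E$ determines $b(E,\cdot)$.

Given $u\in\mathbb S^1$ and $y\in u^\perp$, put $E_y=\{s\in\Real:y+su\in E\}$. By Fubini's theorem,
\begin{equation}\label{slices}
g_E(o)-g_E(tu)=\int_{u^\perp}\la_1\bigl(E_y\setminus(E_y+t)\bigr)\,dy,\qquad t>0.
\end{equation}
For a convex body $K$ the integrand is $\min\{t,\la_1(K_y)\}$. This has two well-known consequences (see \cite[p.~86]{Ma1}). First,
\begin{equation}\label{slope}
\lim_{t\to0^+}\frac{g_K(o)-g_K(tu)}{t}=b(K,u).
\end{equation}
Second, $t\mapsto g_K(tu)$ is convex on $[0,\infty)$. As it vanishes for large $t$, its slope is negative wherever it is positive, and in particular when $tu\in\inte DK$. Hence $g_K$ takes each positive value at most once on each ray from $o$, and
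\begin{equation}\label{levels}
\la_2(\{x\in DK:g_K(x)=c\})=0\qquad\text{for every }c\in\Real.
\end{equation}

\section{Comparison with the covariogram of a convex body}\label{comparison}

Each of the two proofs needs one simple lemma.

\begin{lemma}\label{line}
Let $S\subset\Real$ be a compact set that contains a closed interval of length $t>0$. Then $\la_1(S\setminus(S+t))\geq t$. If $S$ contains two such intervals, and a third one lying between them misses $S$, then $\la_1(S\setminus(S+t))\geq 2t$.
\end{lemma}

\begin{proof}
We have $\la_1(S\setminus(S+t))=\int_0^t \mu(s)\,ds$, where $\mu(s)$ is the number of times that the progression $(s+kt)_{k\in\mathbb Z}$ steps from the complement of $S$ into $S$. The progression begins outside $S$ and visits every closed interval of length $t$. So $\mu\geq1$ in the first case and $\mu\geq2$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
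Let $A\in\mathcal A$ and $g_A=g_K$, with $K$ a convex body. Let $U_1,U_2$ be the components of $\inte A$, where $U_1=U_2$ if there is only one. The union $W$ of the segments $[a_1,a_2]$ with $a_i\in U_i$ is open and connected, and it contains $\inte A$. If $W\subset A$, then $W=\inte A=U_1=U_2$. In that case $W$ is convex, and so is $A=\cl W$.

Suppose instead that one of these segments $[a_1,a_2]$ contains a point $c\notin A$, and let $u$ be its direction. The intervals $U_1|u^\perp$ and $U_2|u^\perp$ have a common point. So $I=(\inte A)|u^\perp$ is an interval, of length $b(A,u)=b(K,u)$. For each $y\in I$, the first part of Lemma~\ref{line} applies to $A_y$ when $t$ is small. Small discs around $a_1$ and $a_2$ lie in $A$, and a small disc around $c$ misses $A$. Hence the second part applies for each $y$ in a non-empty open interval $I'\subset I$. Now \eqref{slices}, \eqref{slope} and Fatou's lemma give
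\[
b(K,u)=\lim_{t\to0^+}\frac{g_A(o)-g_A(tu)}{t}\geq\la_1(I)+\la_1(I')>b(K,u),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{jordan}
Let $\Ga$ and $\Ga'$ be Jordan curves enclosing the bounded open regions $J$ and $J'$.
\begin{enumerate}
\item If $x\notin\Ga-\Ga'$, then $\la_2(J\cap(J'+x))$ equals $0$, $\la_2(J)$ or $\la_2(J')$.
\item The set $\Ga-\Ga$ contains the neighbourhood $DJ$ of $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
The regions enclosed by two disjoint Jordan curves are disjoint or nested, which gives (1). If $x\in DJ\setminus\{o\}$, then $J$ and $J+x$ are not disjoint and, being bounded, are not nested. So their boundaries meet, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $A\in\mathcal B$ and $g_A=g_K$, with $K$ a convex body. Let $\Ga_1,\dots,\Ga_r$ be the boundary curves of $A$ and $J_1,\dots,J_r$ the regions that they enclose. Let $F_1,\dots,F_m$ be all the edges, $F_i$ being a translate of $[o,e_i]$.

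\emph{Step 1: the areas of the sets $\Ga_k-\Ga_l$ add up to at most $\la_2(DK)$.}
Fix $u\in\mathbb S^1$. If the line $y+\Real u$ avoids the vertices and crosses $2N$ edges, then $A_y$ consists of $N$ disjoint intervals. The integrand in \eqref{slices} is then at most $Nt$, with equality for small $t$. Since $F_i|u^\perp$ has length $|u\wedge e_i|$, dominated convergence and \eqref{slope} give
\[
b(K,u)=\frac12\sum_i|u\wedge e_i|.
\]
This says that $DK$ has the same support function as the Minkowski sum of the segments $[-e_i/2,e_i/2]$, so the two sets are equal. Adding the $j$th segment to the sum of the preceding ones increases the area by $\sum_{i<j}|e_i\wedge e_j|$. Moreover, $|e_i\wedge e_j|$ is the area of the possibly degenerate parallelogram $F_i-F_j$. Therefore
\begin{equation}\label{zonogon}
\la_2(DK)=\frac12\sum_{i,j}|e_i\wedge e_j|=\frac12\sum_{i,j}\la_2(F_i-F_j).
\end{equation}
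For $x$ outside a finite union of segments, neither of the curves $\Ga_k$ and $\Ga_l+x$ passes through a vertex of the other. If they meet, they then cross at least twice, because a closed curve that enters $J_k$ must leave it. So almost every point of $\Ga_k-\Ga_l$ lies in at least two of the parallelograms $F_i-F_j$ with $F_i\subset\Ga_k$ and $F_j\subset\Ga_l$. By \eqref{zonogon},
\begin{equation}\label{packing}
\sum_{k,l}\la_2(\Ga_k-\Ga_l)\leq\la_2(DK).
\end{equation}

\emph{Step 2: the sets $\Ga_k-\Ga_l$ cover almost all of $DK$.}
Put $\ee_k=1$ if $A$ lies along the inner side of $\Ga_k$, and $\ee_k=-1$ otherwise. Then $\mathbf 1_A=\sum_k\ee_k\mathbf 1_{J_k}$ almost everywhere, and so
\begin{equation}\label{expansion}
g_A(x)=\sum_{k,l}\ee_k\ee_l\,\la_2(J_k\cap(J_l+x)).
\end{equation}
By Lemma~\ref{jordan}(1), the function $g_K=g_A$ takes only finitely many values outside the union of the sets $\Ga_k-\Ga_l$. The claim follows from \eqref{levels}.

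\emph{Step 3: conclusion.}
By Steps 1 and 2, sets $\Ga_k-\Ga_l$ with different pairs of indices intersect in null sets. If $r\geq2$, however, both $\Ga_1-\Ga_1$ and $\Ga_2-\Ga_2$ are neighbourhoods of $o$, by Lemma~\ref{jordan}(2). Hence $r=1$. Thus $A=\cl J_1\in\mathcal A$, and $A$ is convex by Theorem~\ref{thmA}.
\end{proof}

\section{Measurable sets with the covariogram of a convex body}\label{measurable}

To repeat the three steps for a measurable set, we have to provide it with boundary curves. Let $E\subset\Real^2$ be measurable and of finite area. Denote by $P(E)$ its perimeter in the sense of De~Giorgi, and by $V_u(E)$ the total variation of the distribution $\partial\mathbf 1_E/\partial u$. Besides the area formula for Lipschitz maps \cite[3.2.3, 3.2.5]{Fe}, we use two published results.

\begin{itemize}
\item[(a)] (Galerne \cite{Ga}.) With the value $+\infty$ allowed,
\[
V_u(E)=2\lim_{t\to0^+}\frac{g_E(o)-g_E(tu)}{t},\qquad 4P(E)=\int_{\mathbb S^1}V_u(E)\,du.
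\]
Moreover, $g_E$ is Lipschitz if and only if $P(E)<\infty$.
\item[(b)] (Ambrosio, Caselles, Masnou and Morel \cite[Corollary~1]{ACMM}.) If $P(E)<\infty$, there are at most countably many rectifiable Jordan curves $\Ga_k$, enclosing regions $J_k$, and signs $\ee_k=\pm1$ such that
\[
\mathbf 1_E=\sum_k\ee_k\mathbf 1_{J_k}\ \text{ almost everywhere},\qquad P(E)=\sum_k\la_1(\Ga_k).
\]
\end{itemize}
In (b) we have $\sum_k\la_2(J_k)\leq\sum_k\la_1(\Ga_k)^2<\infty$, so the first series converges in $L^1$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $A$ be measurable and $g_A=g_K$, with $K$ a convex body. By (a) and \eqref{slope}, $V_u(A)=2b(K,u)$ and $P(A)<\infty$. Apply (b) to $A$, and let $\gamma_k$ parametrize $\Ga_k$ by arc length.

\emph{Step 1.} Green's theorem gives $V_u(J_k)\leq\int|u\wedge\gamma_k'(s)|\,ds$, whence
\[
2b(K,u)=V_u(A)\leq\sum_k\int|u\wedge\gamma_k'(s)|\,ds .
\]
Both sides are continuous in $u$ and have integral $4P(A)$ over $\mathbb S^1$. So equality holds for every $u$. Approximate the distribution of the tangents $\gamma_k'$, a finite measure on $\mathbb S^1$, weakly by finitely supported measures. The corresponding sums of segments converge to $DK$, and the first equality in \eqref{zonogon} becomes in the limit
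\begin{equation}\label{zonoid}
\la_2(DK)=\frac12\sum_{k,l}\iint|\gamma_k'(s)\wedge\gamma_l'(t)|\,ds\,dt .
\end{equation}

The Lipschitz map $\Phi(s,t)=\gamma_k(s)-\gamma_l(t)$ sends a torus onto $\Ga_k-\Ga_l$ and has Jacobian $-\gamma_k'(s)\wedge\gamma_l'(t)$. By the area formula, the double integral in \eqref{zonoid} equals $\int n(x)\,dx$, where $n(x)$ is the number of preimages of $x$. For almost every $x$ these preimages are finite in number, and at each of them the Jacobian exists and is not zero. Let $\sigma(x)$ be the sum of the signs of these Jacobians. For every smooth compactly supported $f$, the form $f\,dx_1\wedge dx_2$ is exact on $\Real^2$. The area formula and Stokes' theorem on the torus therefore give
\[
\int f\sigma\,dx=\int\Phi^*(f\,dx_1\wedge dx_2)=0 .
\]
So $\sigma=0$ almost everywhere, and $n\geq2$ almost everywhere on $\Ga_k-\Ga_l$. Thus \eqref{zonoid} implies \eqref{packing}.

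\emph{Step 2.} The function $g_{kl}(x)=\la_2(J_k\cap(J_l+x))$ is the convolution $\mathbf 1_{J_k}*\mathbf 1_{-J_l}$. Hence it is continuous, and $\|\nabla g_{kl}\|_{L^1}\leq\la_1(\Ga_k)\la_2(J_l)$. These bounds are summable over $k$ and $l$, so the series \eqref{expansion} converges in $W^{1,1}$. By Lemma~\ref{jordan}(1), $g_{kl}$ is locally constant outside the compact set $\Ga_k-\Ga_l$. It follows that $\nabla g_A=0$ almost everywhere outside the union of these sets. On the other hand, $g_K$ is Lipschitz and has negative radial slope in $\inte DK$, so $\nabla g_K\neq0$ almost everywhere in $DK$. The sets $\Ga_k-\Ga_l$ therefore cover almost all of $DK$.

\emph{Step 3.} As before, \eqref{packing} and Lemma~\ref{jordan}(2) now show that there is only one curve. Up to a null set, $A$ is then equal to $\cl J_1$. This set belongs to $\mathcal A$, and it is convex by Theorem~\ref{thmA}.
\end{proof}

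\end{document}
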